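\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of the Achar-Sommers Conjecture]{A Short Proof of the Achar-Sommers Conjecture for Classical Nilpotent Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the character of the ring of regular functions on an Achar-Sommers cover of a classical nilpotent orbit is a product of determinants, one for each row of the dual orbit. The conjecture of Achar and Sommers, first proved for these orbits by Wong, can be read off from this product. The proof treats Types $B$, $C$ and $D$ together and uses no unipotent representations. It also gives the Lusztig-Vogan map for the local systems on these orbits, special or not.
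\end{abstract}
\maketitle

\section{Introduction}
\subsection{Sections of Local Systems}
Let $G$ be $SO(2n+1,\bb{C})$, $Sp(2n,\bb{C})$ or $SO(2n,\bb{C})$, with maximal torus $T$ and dominant weights $\Lambda^+$. For a nilpotent orbit $\OO=G\cdot e$ and a character $\rho$ of $A(\OO)=G_e/G_e^0$, put $R(\OO,\rho)=\Ind_{G_e}^G(\rho)$. By a theorem of Vogan (\cite[Theorem 8.2]{V}; see also \cite[Section 1]{AS}), any finite sum $M$ of such modules has a unique finite expansion
\begin{equation}\label{eq:expansion}
M=\sum_{\lambda\in\Lambda^+}m_\lambda \Ind_T^G(e^\lambda),\qquad m_\lambda\in\bb{Z}.
\end{equation}
If exactly one of the weights with $m_\lambda\neq0$ has the greatest length, it is called the {\bf maximal term} of $M$.

We record \eqref{eq:expansion} as a polynomial. Take commuting variables $z_0,z_1,z_2,\dots$, set $z_{-i}=z_i$ and $z_\lambda=z_{\lambda_1}\cdots z_{\lambda_n}$, and put $\ch M=\sum m_\lambda z_\lambda$. The Toeplitz matrix $Z_r=(z_{i-j})_{1\le i,j\le r}$ commutes with the involution that reverses the standard basis. Let $\Delta_r^{\pm}$ be the determinant of $Z_r$ on the $\pm1$-eigenspace of this involution. In particular $\Delta_0^\pm=\Delta_1^-=1$.\\

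\noindent{\bf Theorem A} (Theorem \ref{thm:product}).
{\it For each $g\in A(\OO)$, the polynomial $\sum_\rho\rho(g)\ch R(\OO,\rho)$ is a product of explicit factors $\Delta_r^\pm$, one for each column of the Young diagram of $\OO$.}

\subsection{The Lusztig-Vogan Map}
Following \cite{W}, write $\Gamma(\OO,\rho)$ for the maximal term of $R(\OO,\rho)$. Wong computed it when $\OO$ is special and $\rho$ factors through the Lusztig quotient $\overline{A}(\OO)$. Theorem A recovers these values and needs neither restriction.\\

\noindent{\bf Theorem B} (Section \ref{subsec:B}).
{\it The weight $\Gamma(\OO,\rho)$ exists and is given by a closed formula, for every nilpotent orbit $\OO$ of $G$ and every character $\rho$ of $A(\OO)$.}

\subsection{The Conjecture of Achar and Sommers}
To a nilpotent orbit $\OO^\vee$ in the Langlands dual ${}^L\mf{g}$, Sommers \cite{S1} attaches a {\bf canonical preimage} $(\OO,C)$ under his duality map, where $C\in\overline{A}(\OO)$. Write $C$ as a product of distinct standard generators of $\overline{A}(\OO)$, and let $H_C\le A(\OO)$ be the preimage of the subgroup generated by those that occur. The definitions are recalled in Section \ref{subsec:quotient}. Let $\widetilde{\OO}^C$ be the cover of $\OO$ corresponding to $H_C$, so that its ring of regular functions is
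\begin{equation}\label{eq:cover}
R(\widetilde{\OO}^C)=\bigoplus_{\rho|_{H_C}=\triv}R(\OO,\rho).
\end{equation}

\begin{conjecture}[\cite{AS}, Conjecture 3.1]\label{conj:AS}
The maximal term of $R(\widetilde{\OO}^C)$ exists and equals $h^\vee$, the dominant semisimple element of an $\mf{sl}_2$-triple for $\OO^\vee$.
\end{conjecture}

For classical groups this is \cite[Theorem C]{W}. Our main purpose is to give a simpler proof of that theorem, in the following sharper form.\\

\noindent{\bf Theorem C} (Section \ref{sec:AS}).
{\it Let $\OO^\vee\subset{}^L\mf{g}$ be any nilpotent orbit, with rows $p_1\ge p_2\ge\cdots$. Then
\begin{equation}\label{eq:main}
\ch R(\widetilde{\OO}^C)=\Delta_{p_1}^{\epsilon}\,\Delta_{p_2}^{-\epsilon}\,\Delta_{p_3}^{\epsilon}\,\Delta_{p_4}^{-\epsilon}\cdots,
\end{equation}
where $\epsilon=-$ if $G$ has Type $B$ or $C$, and $\epsilon=+$ if $G$ has Type $D$. Moreover, Conjecture \ref{conj:AS} holds for $\OO^\vee$.}\\

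The proof in \cite{W} first identifies the summands of \eqref{eq:cover} with special unipotent representations, extending a theorem of Barbasch. It then applies the character formula of Barbasch and Vogan \cite{BV}, which rests on the theory of primitive ideals and cells, and follows the cancellations in each summand. We bypass this route. In particular, the identification with unipotent representations \cite[Theorem A]{W} is neither used nor reproved here. Apart from \eqref{eq:expansion} and standard facts about nilpotent orbits, we need only the rationality of the singularities of orbit covers and the Kawamata-Viehweg vanishing theorem. These give one induction lemma, and two applications of that lemma prove Theorem A. Theorem C follows by averaging over $H_C$. It does not depend on Theorem B, since no cancellation can affect the top term of a product.

Several of the ideas are older. Inducing an orbit up to an even orbit of a larger group, and then coming back down, is the device of Barbasch \cite{B1}, also used in \cite{W}. Here the way back is division in a polynomial ring. The use of vanishing theorems to compute $R(\OO)$ goes back to McGovern \cite{McG}, and the untwisted case of Lemma \ref{lem:ind} is a known property of birational induction \cite{LMM}. For lifts of local systems to parabolic subgroups and related vanishing statements, see \cite{B1}, \cite{S2} and \cite{GLS}. The determinant identities are classical; see for instance \cite[Section 2]{BR}. Finally, the products in Theorem A have the shape of the virtual characters that occur in character formulas for unipotent representations \cite{BV}, \cite{B2}, \cite{BW}, \cite{W}. Our contribution is to derive them directly.

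\section{Classical Nilpotent Orbits and Toeplitz Determinants}
\subsection{Notation}\label{subsec:setup}
All congruences are modulo $2$. Let $V$ be the standard representation of $G$, with form $\langle\ ,\ \rangle$, and let $N=\dim V$. Call an integer {\bf good} if it is even in Type $C$, or odd in Types $B$ and $D$. Call it {\bf bad} otherwise. The following facts are in \cite[Chapters 5 and 6]{CM}.

An $\mf{sl}_2$-triple through $e$ gives $V=\bigoplus_i W_i\otimes M_i$, where $W_i$ is irreducible of dimension $i$. The space $M_i$ is orthogonal for good $i$ and symplectic for bad $i$. Its dimension is the number of rows of length $i$ in the Young diagram of $\OO$, and we say that $i$ {\bf is a row} if $M_i\ne0$. The centralizer of $e$ in the full isometry group of $V$ is the semidirect product of a unipotent group with the product of the isometry groups of the $M_i$. If $c_1\ge c_2\ge\cdots$ are the columns of $\OO$, continued by zeros, then
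\begin{equation}\label{eq:dim}
2\dim G_e=\sum_j c_j^2\pm\#\{\text{rows of odd length}\},
\end{equation}
with the sign $+$ in Type $C$ and $-$ in Types $B$ and $D$.

Let $w_i$ span the kernel of $e$ on $W_i$. The space
$$K_j=\ker e\cap \operatorname{im}e^{j-1}=\bigoplus_{i\ge j}w_i\otimes M_i$$
has dimension $c_j$, and $\delta_j(g)=\det(g|_{K_j})$ is a sign character of $A(\OO)$.

Cut the sequence $1,2,3,\dots$ between $m$ and $m+1$ whenever $m$ is a good row, that is, whenever $m$ is good and $c_m>c_{m+1}$. We call the pieces the {\bf segments} of $\OO$. Both $\delta_j$ and the parity of $c_j$ are constant on a segment. A segment is {\bf inner} if it is finite and begins at a bad index. This excludes only the last segment and, in Types $B$ and $D$, the first. The characters $\delta$ of the inner segments identify $A(\OO)$ with a product of copies of $\{\pm1\}$, one for each inner segment. On the other segments $\delta=1$.

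In Types $B$ and $C$, the polynomial $\ch M$ determines \eqref{eq:expansion}. In Type $D$, two dominant weights exchanged by the outer automorphism give the same monomial. But if $\OO$ is not very even, some element of $O(V)\setminus SO(V)$ centralizes $e$, and it acts trivially on $A(\OO)$. The two weights then have the same coefficient in $R(\OO,\rho)$, so $\ch$ again loses nothing.

\subsection{The Lusztig quotient and the canonical preimage}\label{subsec:quotient}
We recall the definitions from \cite[Section 5 and Proposition 13]{S1}, in the form given in \cite[Section 3]{Ac}. For a good row $m$, let $x_m$ be the class of a reflection in $O(M_m)$. Thus $\delta_j(x_m)=-1$ exactly when $j\le m$. A good row $m$ is {\bf markable} if $c_m\equiv N$. The group $\overline{A}(\OO)$ is the quotient of $A(\OO)$ by the common kernel of the $\delta_m$ with $m$ markable.

As in \cite[Section 2.2]{W}, the standard generators of $\overline{A}(\OO)$ are $\theta_m=x_mx_{m'}$, where $m'<m$ are consecutive markable rows, together with $\theta_m=x_m$ for the smallest markable row in Type $C$. For markable $l$ we have $\delta_l(\theta_m)=-1$ exactly when $l=m$. Hence
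\begin{equation}\label{eq:HC}
H_C=\{g\in A(\OO)\ |\ \delta_m(g)=1\text{ for all markable }m\text{ with }\delta_m(C)=1\}.
\end{equation}

Let $p=[p_1\ge p_2\ge\cdots]$ be the rows of $\OO^\vee$, continued by zeros. A superscript $+$ adds $1$ to the first part, and a superscript $-$ subtracts $1$ from the last nonzero part. In the canonical preimage $(\OO,C)$, the orbit $\OO$ is the Barbasch-Vogan dual of $\OO^\vee$. Its columns are given by the collapses
\begin{equation}\label{eq:dual}
c=(p^+)_B,\qquad c=(p^-)_C,\qquad c=(p^{+-})_C
\end{equation}
for $G$ of Type $B$, $C$, $D$ respectively. The element $C$ is the product of the $x_l$ over the good $l$ that have odd multiplicity in the transpose of $p$, that is, for which $p_l-p_{l+1}$ is odd. So for markable $m$,
\begin{equation}\label{eq:deltaC}
\delta_m(C)=(-1)^{p_m+p_{m+1}+p_{m+2}+\cdots}.
\end{equation}

\subsection{Toeplitz determinants}
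Put $\Delta_k=\det Z_k=\Delta_k^+\Delta_k^-$ and $\Delta_k'=\det(z_{i-j-1})_{1\le i,j\le k}$. Give $z_i$ the degree $i^2$, so that $z_\lambda$ has degree $|\lambda|^2$, and let $\tp F$ be the homogeneous part of $F$ of highest degree. Then $\tp(FF')=\tp F\cdot\tp F'$.

\begin{lemma}\label{lem:toeplitz}\mbox{}
\begin{itemize}
\item[(a)] $\tp\Delta_r^\epsilon=\pm z_{r-1}z_{r-3}\cdots$. The product runs over the positive indices, and includes $z_0$ as well if $r$ is odd and $\epsilon=+$.
\item[(b)] If $k\ge1$, $\tau=\pm1$ and $\epsilon=(-1)^k\tau$, then $\Delta_k+\tau\Delta_k'=\Delta_{k+1}^{-\epsilon}\Delta_{k-1}^{\epsilon}$.
\item[(c)] The trivial representation of $SO(N)$ has $\ch=\Delta_{N-1}^{\epsilon}$ with $\epsilon=(-1)^N$. If $L=GL(k)\times G'$ is a Levi subgroup of $G$ and the $G'$-module $M$ has an expansion \eqref{eq:expansion}, then
$$\ch\Ind_L^G(\triv\boxtimes M)=\Delta_k\ch M,\qquad \ch\Ind_L^G({\det}^{-1}\boxtimes M)=\Delta_k'\ch M.$$
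\end{itemize}
\end{lemma}

\begin{proof}
(a) Index the standard basis $v_i$ by $i=\frac{r-1}{2},\frac{r-3}{2},\dots,\frac{1-r}{2}$. The $\epsilon$-eigenspace has the basis $v_i+\epsilon v_{-i}$ with $i>0$, together with $v_0$ if $r$ is odd and $\epsilon=+$. In this basis $Z_r$ has entries $z_{i-j}+\epsilon z_{i+j}$ for $j>0$, and $z_i$ for $j=0$. Let $\xi$ be the vector of the indices of this basis. Expanding the determinant gives
\begin{equation}\label{eq:signed}
\Delta_r^\epsilon=\sum_{\xi'}\pm z_{\xi-\xi'},
\end{equation}
where $\xi'$ runs over the distinct signed permutations of $\xi$. The sign is that of the permutation, times $\epsilon$ for each negative entry of $\xi'$. Now $|\xi-\xi'|\le2|\xi|$, with equality only for $\xi'=-\xi$.

(b) Let $v$ and $v'$ be the first and last standard basis vectors for $Z_{k+1}$. Compute the coefficient of $v$ in $Z_{k+1}^{-1}(v+\epsilon v')$ by Cramer's rule, once in the whole space and once in the $\epsilon$-eigenspace. This gives
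$$\frac{\Delta_k+(-1)^k\epsilon\Delta_k'}{\Delta_{k+1}}=\frac{\Delta_{k-1}^\epsilon}{\Delta_{k+1}^\epsilon}.$$

(c) Let $H$ be a connected reductive group and $\xi$ half the sum of its positive roots. By the Weyl character formula, a one-dimensional representation of $H$ of weight $\chi$ equals
\begin{equation}\label{eq:weyl}
\sum_{w\in W(H)}\sgn(w)\Ind_T^H(e^{\chi+\xi-w\xi}).
\end{equation}
For $SO(N)$ this is \eqref{eq:signed}. For $\triv$ and $\det^{-1}$ of $GL(k)$ it is the expansion of $\Delta_k$ and of $\Delta_k'$. Induction in stages finishes the proof.
\end{proof}

\section{The Product Formula}
For $g\in A(\OO)$, put $\Theta(\OO,g)=\sum_\rho\rho(g)\ch R(\OO,\rho)$, and define
$$r_j=\begin{cases}c_j+1&\text{if $j$ is bad and begins a segment,}\\ c_j-1&\text{if $j$ ends a segment,}\\ c_j&\text{otherwise,}\end{cases}
\qquad
\epsilon_j=\begin{cases}\phantom{-}(-1)^{c_j}\delta_j(g)&\text{if $j$ is good,}\\ -(-1)^{c_j}\delta_j(g)&\text{if $j$ is bad.}\end{cases}$$

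\begin{theorem}\label{thm:product}
For every nilpotent orbit $\OO$ and every $g\in A(\OO)$,
\begin{equation}\label{eq:product}
\Theta(\OO,g)=\prod_{j\ge1}\Delta_{r_j}^{\epsilon_j}.
\end{equation}
\end{theorem}

An empty column contributes $\Delta_0^\pm$ or $\Delta_1^-$, both of which equal $1$.

\begin{example}
The minimal orbit of $Sp(2n,\bb{C})$ has columns $(2n-1,1)$, and its double cover is $\bb{C}^{2n}\setminus\{0\}$. For $g=1$ the theorem says $\ch R(\bb{C}^{2n})=\Delta_{2n}^+$. When $n=1$ this is $z_0+z_1$, which contains each irreducible representation of $SL(2,\bb{C})$ once.
\end{example}

\subsection{An induction lemma}\label{subsec:ind}
We use the following two results.
\begin{itemize}
\item If $\widetilde{\OO}'$ is a finite connected cover of a nilpotent orbit in a reductive Lie algebra, then $\operatorname{Spec}R(\widetilde{\OO}')$ has rational singularities \cite[Corollary 6.3]{Br}.
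\item Let $Y$ be a variety with rational singularities which is projective and generically finite over an affine variety. If $\mc{L}$ is a globally generated line bundle on $Y$, then $H^i(Y,\omega_Y\otimes\mc{L})=0$ for $i>0$. This is the Kawamata-Viehweg theorem \cite[Theorem 1-2-3]{KMM}, applied to a resolution of $Y$.
\end{itemize}

\begin{lemma}\label{lem:ind}
Let $P=LU$ be a parabolic subgroup of $G$. Let $e\in\mf{p}$ be nilpotent with image $e'\in\mf{l}$, put $\OO'=L\cdot e'$, and assume $\dim G_e=\dim L_{e'}$. Let $\chi$ be a character of $P$ such that
\begin{itemize}
\item[(i)] the line bundle $G\times_P\chi$ is globally generated;
\item[(ii)] there is a regular function $f$ on $\overline{\OO'}+\mf{u}$ with $f(q\cdot x)=\chi(q)^{-2}f(x)$ for $q\in P$, whose restriction to $e'+\mf{u}$ is a nonzero square-free polynomial.
\end{itemize}
Then for each character $\rho'$ of $A'=L_{e'}/L_{e'}^0$, pulled back to $P_e$,
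$$\Ind_{P_e}^G(\chi\otimes\rho')\cong\Ind_L^G(\chi\otimes R(\OO',\rho')).$$
Conditions {\rm(i)} and {\rm(ii)} always hold for $\chi=\triv$, with $f=1$.
\end{lemma}

\begin{proof}
Let $X=\operatorname{Spec}R(L/L_{e'}^0)$. It is finite over $\overline{\OO'}$, and the complement of $L/L_{e'}^0$ in it has codimension at least $2$. The group $P$ acts on $X\times\mf{u}=X\times_{\mf{l}}\mf{p}$. Put
$$Y=G\times_P(X\times\mf{u}),$$
and let $\mc{L}$ be the pullback of $G\times_P\chi$ to $Y$. The variety $Y$ is irreducible, has rational singularities, and carries an action of $G\times A'$. The invariant symplectic volume form trivializes $\omega_X$, and $(\mf{g}/\mf{p})^*\cong\mf{u}$, so $\omega_Y$ is trivial.

By assumption $\dim Y=\dim\OO$, where $\OO=G\cdot e$. So the projective map $Y\to\mf{g}$ has image $\overline{\OO}$, and the preimage $Y^\circ$ of $\OO$ is a single open $G$-orbit. The points of $X\times\mf{u}$ above $e$ form an $A'$-torsor, whence $Y^\circ=G\times_{P_e}A'$. It therefore suffices to prove
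$$H^0(Y^\circ,\mc{L})=H^0(Y,\mc{L})\cong\Ind_L^G(\chi\otimes R(X))$$
as $G\times A'$-modules, and then to take isotypic components for $A'$.

A regular function on the finite cover $Y^\circ$ of $\OO$ is integral over $R(\overline{\OO})$, so it extends to the normal variety $Y$. The function $f$ defines a section of $\mc{L}^{-2}$. Its divisor is reduced by (ii), since every prime divisor of $Y$ meets $G\times_P(L/L_{e'}^0\times\mf{u})$, which is a homogeneous bundle with fibre $e'+\mf{u}$. If $s$ is a section of $\mc{L}$ on $Y^\circ$, then $s^2f$ is a function on $Y^\circ$ and so is regular on $Y$. Thus $2\operatorname{ord}_D(s)+1\ge0$ for each prime divisor $D$. Hence $\operatorname{ord}_D(s)\geq0$, and $s$ extends to $Y$.

By the vanishing theorem, $H^i(Y,\mc{L})=0$ for $i>0$. For an irreducible $G$-module $F$, the spaces $\Hom_G(F,H^i(Y,\mc{L}))=\operatorname{Ext}^i_P(F,\chi\otimes R(X\times\mf{u}))$ are computed by the standard complex for $\mf{u}$-cohomology,
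$$\Hom_L\big(F,\ \textstyle\bigwedge^\bullet\mf{u}^*\otimes S(\mf{u}^*)\otimes\chi\otimes R(X)\big).$$
This complex is finite dimensional. Indeed, $R(X)$ has finite multiplicities, and a central one-parameter subgroup of $L$ acts trivially on $R(X)$ and with positive weights on $\mf{u}$. Since $\sum_i(-1)^i\bigwedge^i\mf{u}^*\otimes S(\mf{u}^*)=\triv$, its Euler characteristic as an $A'$-module is $\Hom_L(F,\chi\otimes R(X))$. Frobenius reciprocity completes the proof.
\end{proof}

In the next two subsections, $P$ is the stabilizer of an isotropic subspace $E\subset\ker e$ of dimension $k$. Then $L=GL(E)\times G'$, where $G'$ is the symplectic or special orthogonal group of $V'=E^\perp/E$, and $e'$ is the map induced by $e$ on $V'$. The assumption on dimensions becomes
\begin{equation}\label{eq:k2}
\dim G_e=k^2+\dim G'_{e'}.
\end{equation}
Primes denote the data attached to $e'$, and $g'$ is the image in $A(\OO')$ of $g\in P_e$.

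\subsection{Proof of Theorem A for orbits without bad rows}
We use induction on $N$. If $e=0$, then either $V=0$ or $G=SO(N)$, and \eqref{eq:product} is trivial or is Lemma \ref{lem:toeplitz}(c).

Otherwise let $m\ge2$ be the longest row, and take $E=K_m$. Then $P_e=G_e$ and $k=c_m=c_{m-1}$. Passing to $V'$ replaces $W_m\otimes M_m$ by $W_{m-2}\otimes M_m$. So $\OO'$ is obtained by deleting the last two columns. It has no bad rows, and \eqref{eq:k2} follows from \eqref{eq:dim}. For $m>2$ we have $M_{m-2}'=M_{m-2}\oplus M_m$, and $\delta_j'(g')=\delta_j(g)$ for $j\le m-2$. Write $\epsilon=\epsilon_m=(-1)^k\delta_m(g)$.\\

\noindent{\it Case 1: $m>2$ and $m-2$ is not a row.} Here $A(\OO)\cong A(\OO')$. Lemma \ref{lem:ind} with $\chi=\triv$ and Lemma \ref{lem:toeplitz}(c) give $\Theta(\OO,g)=\Delta_k\Theta(\OO',g')$. On the right of \eqref{eq:product}, the last factor $\Delta_{k-1}^\epsilon$ for $\OO'$ is replaced by $\Delta_k^\epsilon\Delta_k^{-\epsilon}\Delta_{k-1}^\epsilon$ for $\OO$. So that side is also multiplied by $\Delta_k$.\\

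\noindent{\it Case 2: $m=2$, or $m-2$ is a row.} Here $g\mapsto(g',\delta_m(g))$ is an isomorphism $A(\OO)\cong A(\OO')\times\{\pm1\}$. We claim that Lemma \ref{lem:ind} applies to $\chi=\det(\,\cdot\,|_E)^{-1}$, which restricts to $\delta_m$ on $G_e$.

Condition (i) holds because $G\times_P\chi$ is the Pl\"ucker bundle. For (ii), let $x\in\overline{\OO'}+\mf{u}$. Then $xE=0$ and $x^{m-2}E^\perp\subset E$, so the symmetric form $\langle x^{m-1}v,w\rangle$ descends to $V/E^\perp\cong E^*$. Let $f(x)$ be its determinant in a fixed basis. This function transforms by $\chi^{-2}$.

If $m=2$, then $f$ is the determinant of a generic symmetric matrix, which is irreducible. If $m>2$ and $x\in e'+\mf{u}$, then
$$\langle x^{m-1}v,w\rangle=-\langle (e')^{m-3}Bv,Bw\rangle\qquad(v,w\in E^*),$$
where the block $B:E^*\to V'$ of $x$ is arbitrary. The symmetric form $\langle(e')^{m-3}\,\cdot\,,\,\cdot\,\rangle$ on $V'$ has rank $c_{m-2}>k$. So in suitable linear coordinates $f=\det(S^tS)$, with $S$ a generic $c_{m-2}\times k$ matrix. The map $S\mapsto S^tS$ to symmetric matrices is a submersion on the set of injective $S$, whose complement has codimension $c_{m-2}-k+1\ge2$. Hence $\det(S^tS)$ is nonzero and square-free, and the claim follows.

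Using Lemma \ref{lem:ind} for both $\triv$ and $\chi$, and then Lemma \ref{lem:toeplitz}, we get
$$\Theta(\OO,g)=\big(\Delta_k+\delta_m(g)\Delta_k'\big)\,\Theta(\OO',g')=\Delta_{k+1}^{-\epsilon}\Delta_{k-1}^{\epsilon}\,\Theta(\OO',g').$$
The two new factors are those of columns $m-1$ and $m$ in \eqref{eq:product}, and the other factors are unchanged. \qed

\subsection{Proof of Theorem A for all nilpotent orbits}
We use induction on the number of bad rows, in all dimensions at once. Call the given orbit $\OO'$, and let $m-1$ be one of its bad rows. It occurs at least twice. Lengthen two of these rows by $1$, and lengthen every row of length at least $m$ by $2$. This defines an orbit $\OO$ of a larger group, with fewer bad rows. With $k=c_m'+1$, its columns are
$$(c_1',\dots,c_{m-1}',\ k+1,\ k-1,\ c_m',c_{m+1}',\dots).$$

For $e\in\OO$, the space $M_m$ is an orthogonal plane and $M_{m+1}=0$. Choose an isotropic line $\ell\subset M_m$, and take
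$$E=K_{m+1}\oplus(w_m\otimes\ell),$$
which is isotropic of dimension $k$. Passing to $E^\perp/E$ replaces $W_i\otimes M_i$ by $W_{i-2}\otimes M_i$ for $i>m$, and replaces $W_m\otimes M_m$ by two Jordan blocks of size $m-1$. So $e'$ has the diagram of $\OO'$, and we may assume $e'\in\OO'$, since the two orbits of a very even diagram have the same $\Theta$. Equation \eqref{eq:k2} again follows from \eqref{eq:dim}: the first term grows by $2k^2+2$ and the second falls by $2$.

The stabilizer of $\ell$ in $O(M_m)$ is $SO(M_m)$. Hence $P_e=\{g\in G_e\ |\ \delta_m(g)=\delta_{m+1}(g)\}$. The orthogonal multiplicity spaces of $e'$ are those of $e$ other than $M_m$, so $P_e/G_e^0\cong A(\OO')$. The module $\Ind_{P_e}^G(\rho')$ is the sum of the $R(\OO,\rho)$ over all $\rho$ that extend $\rho'$. Therefore Lemma \ref{lem:ind} with $\chi=\triv$ gives
$$\Theta(\OO,g)=\Delta_k\,\Theta(\OO',g')\qquad(g\in P_e).$$
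By induction, \eqref{eq:product} holds for $\OO$. For $g\in P_e$ we have $r_m=r_{m+1}=k$ and $\epsilon_{m+1}=-\epsilon_m$, so columns $m$ and $m+1$ contribute $\Delta_k^+\Delta_k^-=\Delta_k$. Each remaining column has the same $r$ and $\epsilon$ as the corresponding column for $(\OO',g')$. Cancelling the nonzero polynomial $\Delta_k$ proves \eqref{eq:product} for $\OO'$. \qed

\subsection{Proof of Theorem B}\label{subsec:B}
This subsection is not needed for Theorem C. A very even orbit has $A(\OO)=1$, and its maximal term is found at the start of Section \ref{subsec:C}. The other orbits are covered by the following statement.

\begin{theorem}\label{thm:gamma}
Suppose $\OO$ is not very even. Write $\rho=\prod\delta^{s}$, with one exponent $s\in\{0,1\}$ for each inner segment. Up to order and signs, $\Gamma(\OO,\rho)$ is the concatenation of the following strings, where $a$ and $b$ denote the first and last columns of a segment:
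\begin{itemize}
\item $(c_j-1,c_j-3,\dots,1-c_j)$ for each good $j$ that is not a row;
\item $(b-2,b-4,\dots)$, ending in $1$ or $0$, for the first segment in Types $B$ and $D$;
\item $(a,a-2,\dots,2)$ for the last segment;
\item for each inner segment, $(a,a-2,\dots,b+2)$ followed by
$$\begin{cases}(b,b-2,\dots,2-b)&\text{if }s+\frac{a-b}{2}\text{ is odd,}\\ (b-1,b-3,\dots,1-b)&\text{if }s+\frac{a-b}{2}\text{ is even.}\end{cases}$$
\end{itemize}
\end{theorem}

\begin{proof}
The only factors of \eqref{eq:product} that depend on $g$ are those at the two ends of an inner segment. Write their product as $F_0+\tau F_1$, where $\tau=\delta(g)$. Then $\ch R(\OO,\rho)$ is obtained by replacing each such product by $F_s$. By Lemma \ref{lem:toeplitz}(a), the other factors give the first three kinds of string. By Lemma \ref{lem:toeplitz}(b),
$$(F_0+\tau F_1)\,\Delta_{b+1}\Delta_{b+3}\cdots\Delta_{a-1}=\prod_{k=b,b+2,\dots,a}(\Delta_k+\tau\Delta_k').$$
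For $\sigma\in S_k$ we have $\sum_i(i-\sigma(i)-1)^2=k+\sum_i(i-\sigma(i))^2$. So $\tp\Delta_k'=\pm z_kz_{k-2}\cdots z_{2-k}=\pm z_k\tp\Delta_{k-1}$, and its degree exceeds that of $\tp\Delta_k$ by $k$. Among the terms on the right with a given parity of the number of primed factors, there is thus a unique one of highest degree. In it every factor is primed, except that the factor $k=b$ is unprimed if the parity demands it. Hence $\tp F_s$ is $\pm z_az_{a-2}\cdots z_{b+2}$ times $\tp\Delta_b'$ or $\tp\Delta_b$, as claimed.
\end{proof}

For special orbits and characters of $\overline{A}(\OO)$, these are the formulas of \cite[Section 3]{W}. We also note that $R(\OO,\rho)$ is a summand of the Cohen-Macaulay ring $R(G/G_e^0)$, so up to a shift it is the simple perverse coherent sheaf attached to $(\OO,\rho)$. By \cite{Be}, taking maximal terms is a bijection from these simple sheaves to $\Lambda^+$. Thus $\Gamma$ is injective, and Theorem \ref{thm:gamma} computes the Lusztig-Vogan bijection on local systems.

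\section{Proof of the Conjecture of Achar and Sommers}\label{sec:AS}
\subsection{Proof of Theorem C}\label{subsec:C}
Suppose first that $\OO^\vee$ is very even. It is then principal in a Levi subgroup $L^\vee\cong\prod_iGL(p_{2i})$, and $\OO$ is the Richardson orbit of the dual Levi subgroup $L$ \cite[Proposition A2]{BV}. As $\OO$ is very even, $G_e$ is connected and equals its finite index subgroup $P_e$. Lemma \ref{lem:ind} gives $R(\widetilde{\OO}^C)=\Ind_L^G(\triv)$. By \eqref{eq:weyl}, its character is $\prod_i\Delta_{p_{2i}}$, which is \eqref{eq:main}. Its maximal term is the dominant conjugate of the sum of the positive roots of $L$, which is $h^\vee$. (The same argument proves Conjecture \ref{conj:AS} for every orbit of $GL(n,\bb{C})$.)

For the other orbits we need to describe the segments of $\OO$ in terms of $p$. The following lemma is proved in the next subsection.

\begin{lemma}\label{lem:segments}
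Suppose $\OO^\vee$ is not very even, and let $(\OO,C)$ be its canonical preimage. Then $\OO$ is not very even, and its segments can be divided into {\bf brackets} and {\bf flat} segments so that:
\begin{itemize}
\item[(a)] on a bracket, $r_j=p_j$ and $c_j\equiv N$;
\item[(b)] on a flat segment, $c_j=p_j$ is constant, and the segment is inner or consists of empty columns;
\item[(c)] $H_C=\{g\in A(\OO)\ |\ \delta_j(g)=1\text{ whenever $j$ lies in a bracket}\}$.
\end{itemize}
\end{lemma}

By \eqref{eq:cover} and Theorem \ref{thm:product},
$$\ch R(\widetilde{\OO}^C)=\frac{1}{|H_C|}\sum_{g\in H_C}\ \prod_j\Delta_{r_j}^{\epsilon_j}.$$
If $j$ lies in a bracket, then by (a) and (c) its factor is $\Delta_{p_j}^{\epsilon_j}$, with $\epsilon_j=(-1)^N$ for good $j$ and $\epsilon_j=-(-1)^N$ for bad $j$. This is the $j$-th factor of \eqref{eq:main}. An inner flat segment has an even number $2t$ of columns, all of the same length $k$. By Lemma \ref{lem:toeplitz}(b) it contributes
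$$\Delta_k^{t-1}\big(\Delta_k+\delta(g)\Delta_k'\big).$$
By (c), the signs $\delta(g)$ of these segments vary independently as $g$ runs over $H_C$. Averaging therefore leaves $\Delta_k^t=(\Delta_k^+\Delta_k^-)^t$, again as in \eqref{eq:main}. A flat segment of empty columns contributes $1$ to both products. This proves \eqref{eq:main}.

By Lemma \ref{lem:toeplitz}(a), the top part of \eqref{eq:main} is a single monomial $\pm z_\lambda$. The nonzero coordinates of $\lambda$ are the positive numbers among $p_j-1,p_j-3,\dots$ for $j\ge1$. These are the positive eigenvalues of $h^\vee$ on the standard representation of ${}^L\mf{g}$. In Type $D$ some $p_j$ is odd, so $h^\vee$ has a zero coordinate and is the only dominant weight with this monomial. By the last paragraph of Section \ref{subsec:setup}, $h^\vee$ is the maximal term of $R(\widetilde{\OO}^C)$. \qed\\

The weight $h^\vee$ is also the largest in the dominance order. Indeed, by \eqref{eq:signed} and \eqref{eq:weyl}, each weight that occurs is a midpoint of two Weyl conjugates of $h^\vee$. All these weights lie in the root lattice, because the centre of $G$ maps into $H_C$.

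\begin{example}
Let $G=Sp(12,\bb{C})$ and $\OO^\vee=[5,3,2,2,1]$. Then $\OO$ has columns $(4,4,2,2)$ and $C=x_2x_4$. The segments $\{1,2\}$ and $\{5,6,\dots\}$ are brackets, and $\{3,4\}$ is flat. So $H_C=\ker\delta_2$, and
$$\ch R(\widetilde{\OO}^C)=\Delta_5^-\Delta_3^+\Delta_2^-\Delta_2^+\Delta_1^-,$$
with top part $\pm(z_4z_2)(z_2z_0)(z_1)(z_1)$. This gives $h^\vee=(4,2,2,1,1,0)$, in agreement with the example in \cite[Section 4]{W}.
\end{example}

\subsection{Proof of Lemma \ref{lem:segments}}
Call an index $j\geq1$ {\bf active} if $p_j\not\equiv N$. The entries of $p$ at the other indices come in consecutive equal pairs, so the active indices are alternately odd and even, starting with an odd one. Group them into consecutive pairs $i<m$ with $i$ bad and $m$ good. In Types $B$ and $D$ the first active index is left over; pair it with $i=0$ and set $p_0=\infty$. In Types $C$ and $D$ the last active index is left over; pair it with $m=\infty$ and set $p_\infty=0$. When $p_i>p_m$, we call the set of positive integers $j$ with $i\le j\le m$ a bracket. When $p_i=p_m$, necessarily $m=i+1$.

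A $B$-collapse (respectively $C$-collapse) is computed as follows. Group the even (respectively odd) parts into consecutive pairs $u\ge v$, and replace each pair with $u>v$ by $u-1,v+1$. This is the algorithm of \cite[Section 6.3]{CM}, run to its end. Apply it to \eqref{eq:dual}. If a superscript $\pm$ changes an active entry, that entry is the leftover one. If it changes an inactive entry, that entry gets paired with the leftover one and is restored by the collapse. In either case we find
\begin{equation}\label{eq:cp}
c_i=p_i-1\quad\text{and}\quad c_m=p_m+1\quad\text{at the ends $i\ne0$, $m\ne\infty$ of each bracket,}
\end{equation}
and $c_j=p_j$ for all other $j$.

The indices strictly between $i$ and $m$ are inactive, and they form pairs $\{j,j+1\}$ with $j$ good and $c_j=c_{j+1}$. So no cut falls inside a bracket. There is a cut at each end, since $c_m>p_m\ge p_{m+1}\ge c_{m+1}$ for $m\neq\infty$, and $c_{i-1}\ge p_{i-1}\ge p_i>c_i$ for $i\ge2$. Thus each bracket is a segment, and (a) follows from \eqref{eq:cp}. In Types $B$ and $D$ the first segment is a finite bracket, so $\OO$ has a good row and is not very even.

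Call the other segments flat. The indices outside the brackets form pairs $\{j,j+1\}$ with $j$ bad and $p_j=p_{j+1}$. Also $c_j=c_{j+1}$ for every good $j$ that does not end a segment. This proves (b).

For (c), let $m$ be a markable row. The sum $\sum_{j>m}c_j$ is even, because $c_j\equiv c_{j+1}$ for bad $j$. As $m$ ends a segment, \eqref{eq:cp} shows that $\sum_{j>m}(p_j-c_j)$ is $0$ in Type $B$, and is $1$ in Types $C$ and $D$, where the last bracket is infinite. So $\sum_{j>m}p_j\equiv N+1$, and \eqref{eq:deltaC} becomes
$$\delta_m(C)=(-1)^{p_m+N+1}=(-1)^{p_m+c_m+1}.$$
This equals $1$ exactly when $m$ ends a bracket. Since the right end of every finite bracket is markable by (a), part (c) follows from \eqref{eq:HC}. \qed

\end{document}
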